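\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Con}{Conjecture}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\pd{\partial}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\la{\lambda}
\def\ka{\kappa}
\def\e{\varepsilon}

\title{\bf Extracting Spacetimes from the Entanglement Entropy of a Circular Disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Within the AdS/CFT correspondence, we ask whether the entanglement entropy of a circular disk, known as a function of its radius, fixes a static, planar symmetric, asymptotically AdS metric. For a straight belt this is settled by an Abel inversion. The disk has no conserved quantity, and has so far been inverted only perturbatively. We solve the nonlinear problem in every bulk dimension $d+2\geq4$, without assuming analyticity, field equations or closeness to pure AdS. The disk entropy determines the spatial metric down to the first jump of the minimal surface, and its response to a small boost determines the timelike component. At finite cut-off the metric is extracted, exactly and stably, from one evolution equation whose initial value is given by the entropy. We also give conditions which exclude any jump. They cover planar black holes, and a family of confining spacetimes which disks determine completely although all their belt entropies coincide.
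\end{abstract}

\section{Introduction}

The AdS/CFT correspondence \cite{Maldacena} identifies certain gravitational theories with field theories on the boundary of spacetime. The bulk metric should therefore be recoverable from boundary observables. The most direct route uses the proposal of Ryu and Takayanagi \cite{RT} and its covariant form \cite{HRT}.

\begin{Con}
The entanglement entropy of a boundary region $A$ is $\mathrm{Area}(\gamma_A)/4G_N$, where $\gamma_A$ is an extremal surface of codimension two with $\pd\gamma_A=\pd A$. For a static state and a region at fixed time, $\gamma_A$ is the surface of least area in the time slice.
\end{Con}

We take this as the definition of the boundary data, and consider the spacetimes
\be\label{metric}
ds^2=\frac{R^2}{z^2}\Big(-h(z)^2dt^2+f(z)^2dz^2+\sum_{i=1}^d dx_i^2\Big),\qquad 0<z<z_+\leq\infty .
\ee
Throughout, $d\geq2$, and $f,h$ are smooth and positive on $[0,z_+)$ with $f(0)=h(0)=1$.

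Metrics were first extracted from entanglement in three bulk dimensions \cite{Hammersley,Bilson1}. Bilson \cite{Bilson2} then showed that, in any dimension, an Abel inversion recovers $f$ from the entropy of a straight belt. The function $h$ has since been obtained by adding Wilson loops \cite{Hashimoto,Filev} or belts whose edges lie at different times \cite{Chae}. These inversions all rest on conserved momenta. Belts also fail in confining spacetimes, where a wide belt is spanned by two disconnected sheets \cite{KKM}.

The other simple region is the circular disk, by which we mean a round ball in $\mathbb{R}^d$. Its minimal surface equation has no conserved momentum, and \cite{Bilson2} could treat it only to first order about pure AdS. The linearised problem was inverted in \cite{LMOS,JLST}. The closest work to ours is that of Jokela, Liimatainen, Sarkkinen and Tzou \cite{JLST}. They also propose an iteration for metrics near pure AdS, and they suggest that disks should succeed in gapped theories where belts fail.

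There are uniqueness results without symmetry, but they do not settle the disk problem. Those of \cite{ABN,BCFK,CLLT} concern two-dimensional surfaces and need the area for all small deformations of the boundary curve. Those of \cite{BLST,ALLS} use finite-dimensional families of surfaces in compact manifolds. In the asymptotically hyperbolic setting, \cite{MK} recovers the boundary expansion of the metric.

In this paper we solve the disk problem non-perturbatively. Let $\A(l,a)$ be the least area, in units of $R^d\,\mathrm{Vol}(S^{d-1})$, of a static surface bounded by the sphere of radius $l$ on the cut-off surface $z=a$. A \emph{cap} is a rotationally symmetric minimal surface which crosses the symmetry axis smoothly. There is one cap with its tip at each depth $z_*$, and it meets the boundary at some radius $l(z_*)$. We call the metric \emph{transition-free down to $z_0$} if, for $z_*<z_0$, the caps are area minimising and $l(z_*)$ is strictly increasing. We write $l_0$ for the supremum of these radii. The condition says that the minimal surface does not jump as the disk grows to radius $l_0$. We will see that it always holds for small $z_0$.

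\begin{Thm}\label{main}
Let $g_1,g_2$ be metrics of the form \eqref{metric}, both defined for $z<z_0$, and let $g_1$ be transition-free down to $z_0$.
\begin{itemize}
\item[(a)] If $\A_1(l,a)-\A_2(l,a)\to0$ as $a\to0$, locally uniformly for $0<l<l_0$, then $f_1=f_2$ on $[0,z_0)$.
\item[(b)] Suppose the same also holds for $\pd_\beta^2\A|_{\beta=0}$, where $\beta$ is the rapidity of a boost of the disk (see \S\ref{lapse}). Then $h_1=h_2$ on $[0,z_0)$.
\end{itemize}
\end{Thm}

Nothing is assumed about the minimal surfaces of $g_2$. The next result is the counterpart for disks of the inversion formula of \cite{Bilson2}.

\begin{Thm}\label{flowthm}
Suppose that the caps foliate the bulk smoothly. Fix a cut-off $a$ and put $P(l)=a^dl^{1-d}\pd_l\A(l,a)$. Writing $\Xi_0(z)=\Xi(0,z)$, consider the problem
\be\label{flow}
z\,\pd_z\Xi=\Xi_0\Big(1+\frac{\Xi\,\pd_l\Xi}{l}\Big)+d\Big(1+\frac{\Xi^2}{l^2}\Big)(\Xi-\Xi_0),
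\qquad \Xi(l,a)=\frac{lP}{\sqrt{1-P^2}} .
\ee
It has exactly one positive solution which is smooth in $(l^2,z)\in[0,\infty)\times[a,z_+)$, and
\be\label{readoff}
f(z)=\Xi_0(z)/z .
\ee
\end{Thm}

Equation \eqref{flow} contains no reference to the metric, and the extraction obeys the Lipschitz estimate \eqref{stab}. Finally, we show that in many cases the whole bulk is reached.

\begin{Thm}\label{depth}
Suppose that $\int_0^{z_+}zf^2dz=\infty$ and that one of the following holds for all $z$:
\be\label{crit}
\text{(i)}\quad \frac{zf'}{f}\geq-1,\qquad\qquad
\text{(ii)}\quad d\geq3\ \text{ and }\ -1-\frac d7\leq\frac{zf'}{f}\leq0 .
\ee
Then the caps foliate the bulk smoothly and the metric is transition-free down to $z_+$. Moreover, class (ii) contains an infinite-dimensional family of different functions $f$ whose belt entropies agree at every width.
\end{Thm}

Thus disks recover spacetimes which no inversion of static belt entropies can recover. We describe the minimal surfaces in \S\ref{surf}, prove Theorem \ref{flowthm} in \S\ref{method}, and check it in \S\ref{check}. Theorem \ref{main} is proved in \S\ref{cutoff} and \S\ref{lapse}, and Theorem \ref{depth} in \S\ref{deep}.

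\section{Minimal Surfaces Anchored to a Disk}\label{surf}

We use the conformal depth $u$, and define
\be
u=\int_0^zf\,dz,\qquad w(u)=z^{-d},\qquad \ka(u)=-\frac{w_u}{w}=\frac{d}{zf}.
\ee
Knowing $w(u)$ is equivalent to knowing $f(z)$. The function $k(u)=u\ka(u)$ is smooth up to $u=0$, with $k(0)=d$. Put $r=|x|$ and $u_+=u(z_+)$. The area of a rotationally symmetric surface is the length of its profile in the metric
\be\label{twod}
W^2(dr^2+du^2),\qquad W=w(u)\,r^{d-1}.
\ee
Let $\Phi(r,u)$ be the distance to the axis $r=0$ in this metric. Then $|\nabla\Phi|\leq W$, and comparison with a flat disk gives $\Phi\leq wr^d/d$.

Surfaces without symmetry do no better. Indeed, if $\omega$ is the volume form of the unit sphere, these bounds show that $\Phi\,\omega$ is a locally Lipschitz form on the time slice. Its exterior derivative has norm at most one (for $R=1$), so Stokes' theorem bounds the area of any competitor from below. Hence
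\be
\A(l,a)=\Phi(l,u(a)).
\ee

\subsection{Caps}

Let $\tau$ be Euclidean arc length along a profile, increasing towards the boundary, and let a dot denote $d/d\tau$. The geodesics of \eqref{twod} satisfy
\be\label{geo}
\dot r=\cos\theta,\qquad \dot u=-\sin\theta,\qquad \dot\theta=\ka\cos\theta-(d-1)\frac{\sin\theta}{r},
\ee
and consequently
\be\label{mom}
\frac{d}{d\tau}(W\sin\theta)=\ka W,\qquad \frac{d}{d\tau}(W\cos\theta)=(d-1)\frac Wr .
\ee
The cap with tip at $u=\la$ is the solution with $r=\theta=0$ at $\tau=0$. It exists and is unique because the integrated equation $\sin\theta=W^{-1}\int_0^\tau\ka W$ is a contraction for small $\tau$. It is a smooth minimal surface, and it depends smoothly on $\la$ and on any parameter in $\ka$.

The sign of $\dot\theta$ at $\theta=0$ and $\theta=\pi/2$ shows that $0<\theta<\pi/2$ for $\tau>0$. Beyond a point of radius $r_1>0$ we have $\dot\theta>0$ whenever $(d-1)\tan\theta<r_1\min_{(0,\la]}\ka$. So $\theta$ stays away from zero, and the cap reaches the boundary with finite radius $l(\la)$ and finite Euclidean length.

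In terms of
\be
v=\tfrac12r^2,\qquad \Xi=r\cot\theta,\qquad N=\frac{r}{\sin\theta}=\sqrt{\Xi^2+r^2},
\ee
equations \eqref{geo} become
\be\label{ode}
\frac{dv}{du}=-\Xi,\qquad \frac{d\Xi}{du}=1+\Big(1+\frac{\Xi^2}{2v}\Big)(\ka\Xi-d).
\ee
A smooth even function of $r$ is a smooth function of $r^2$ \cite{Whitney}. Hence $u$ and $\Xi$ are smooth in $(v,\la)$ near the tip, where
\be\label{tip}
\Xi=d/\ka=zf .
\ee
The map $(v,\la)\mapsto(v,u)$ is a local diffeomorphism at $v=0$. So near any point of the axis the caps with nearby tips \emph{foliate smoothly}, by which we mean that $\Xi$ is a smooth positive function of $(v,u)$.

For such a field of directions, the last equation of \eqref{geo} says precisely that the one-form
\be\label{form}
W(\cos\theta\,dr-\sin\theta\,du)
\ee
is closed. Its primitive which vanishes on the axis is the length measured along the caps.

\subsection{Minimising Profiles}

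Call a geodesic a \emph{ray} if $\Phi$ decreases along it at unit rate in the metric \eqref{twod}. A cap is area minimising exactly when, traversed towards its tip, it is a ray.

A ray leaves every point $Q$ with $r>0$. To find it, minimise $\Phi$ over a small geodesic circle about $Q$ and repeat, as in the proof of the Hopf--Rinow theorem. A path on which $\Phi$ decreases at unit rate minimises length, and so has no corners. The ray continues until it leaves every compact subset of $\{r>0,\ 0<u<u_+\}$.

\begin{Lem}\label{rays}
\begin{itemize}
\item[(a)] Along a ray, $r$ decreases and $u$ increases.
\item[(b)] Along a ray starting at radius $r_1$ and depth $z_1$, we have $\int du/z\leq r_1/z_1$. If its depth stays away from $u_+$, the ray is part of a cap.
\item[(c)] For each $l>0$ there is a ray issuing from the boundary point $(r,u)=(l,0)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The maps $r\mapsto\min(r,r_1)$ and $u\mapsto\max(u,u_1)$ strictly shorten any path from $(r_1,u_1)$ which they move. So $0\leq\theta\leq\pi/2$. By \eqref{geo} the extreme values are not taken at interior points.

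(b) Put $F=(d\cdot\Phi)^{1/d}$, so that $F\leq r/z$. Along the ray $d\Phi/du\leq-W$, and hence $dF/du\leq-F^{1-d}W\leq-1/z$. This proves the bound. If the depth stays away from $u_+$, the ray must end on the axis. Measure $\tau$ from there. Then \eqref{mom} gives $W\sin\theta=\int_0^\tau\ka W$. Since $W$ increases with $\tau$, we get $\theta=O(\tau)$, so the ray is a cap.

(c) Take rays from $(l,\e)$, and set $r(u)=0$ once a ray has ended. A competitor which descends vertically to a fixed depth and then closes with a flat disk shows that $\Phi\leq Cu^{1-d}$ for $r\leq l$ and small $u$. The part of a ray between depths $u$ and $2u$ has length at least $w(2u)[r(u)^d-r(2u)^d]/d$. Therefore $r(u)^d-r(2u)^d\leq C'u$. Summing over dyadic depths gives
\[
0\leq l^d-r(u)^d\leq C''u ,
\]
uniformly in $\e$. A subsequence of these geodesics therefore converges, as $\e\to0$, to a ray issuing from $(l,0)$.
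\end{proof}

\subsection{Small Disks}

Near the corner $r=u=0$ we need estimates which are uniform under scaling. Let $\B$ be the class of smooth functions on $0<u\leq\la\leq\la_1$ for which all derivatives $(u\pd_u)^i(\la\pd_\la)^j$ are bounded. We decrease $\la_1$ whenever necessary, and write $y=u/\la$.

In the variables $(\log u,\log\la)$ these are simply the functions with bounded derivatives. So $\B$ is preserved by products and by composition with smooth functions. It is also preserved by any change of variable $\la\mapsto\rho\in\la(1+\la\B)$ which fixes the diagonal $u=\la$, and by the average $F\mapsto2(1-y^2)^{-1}\int_y^1y'F\,dy'$.

\begin{Lem}\label{small}
Put $X=\Xi/u$ and $\rho=\sqrt{u^2+r^2}$. The caps with small $\la$ foliate a neighbourhood of the corner smoothly, and on them
\be\label{smalleq}
X\in1+\la\B,\qquad r^2\in(\la^2-u^2)(1+\la\B),\qquad \rho\in\la(1+\la\B).
\ee
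As a function of $(u,\rho)$, $X$ belongs to $1+\rho\B$.
\end{Lem}

\begin{proof}
With $\hat v=v/\la^2$, equations \eqref{ode} read
\be\label{scaled}
\hat v_y=-yX,\qquad yX_y=1-X+\Big(1+\frac{y^2X^2}{2\hat v}\Big)\big(k(\la y)X-d\big).
\ee
The tip is now at $y=1$, and $\la\geq0$ is a smooth parameter. At $\la=0$ the solution is the hemisphere $X=1$, $2\hat v=1-y^2$. On $\frac12\leq y\leq1$ the solution is smooth in $(y,\la)$, by the discussion of caps above.

On $0<y\leq\frac12$ we prescribe the values at $y=\frac12$, and work in the Banach space where $\hat v,\hat v_y,X,yX_y$ are bounded and continuous. The linearisation of \eqref{scaled} at the hemisphere is
\[
(\delta\hat v,\delta X)\longmapsto\Big(\delta\hat v_y+y\,\delta X,\ \ y\,\delta X_y-\Big[\frac{d}{1-y^2}-1\Big]\delta X\Big).
\]
The square bracket is at least one. So a bounded source gives a bounded solution as $y$ decreases, and the linear problem has a bounded inverse. By the implicit function theorem the solution is smooth in $\la$ with values in this space. Higher $y\pd_y$ derivatives are bounded by differentiating \eqref{scaled}. Thus $X\in1+\la\B$.

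The rest of \eqref{smalleq} follows from $r^2=2\la^2\int_y^1y'X\,dy'$. In particular $\la\mapsto\rho$ is invertible at fixed $u$, which gives the remaining claims.
\end{proof}

By Lemma \ref{rays}(b), a ray starting near a point of the axis is a cap with a nearby tip. Similarly, a ray starting at small $\rho$ is a cap with tip at depth $O(\rho)$. For this, apply the lemma at the point, if any, where the ray reaches depth $\rho$.

Hence, \emph{in every metric \eqref{metric}, near the corner and near each point of the axis, the rays are the caps of the smooth foliations just described}. There $d\Phi$ equals \eqref{form}, that is,
\be\label{grad}
(\Phi_r,\Phi_u)=\frac{wr^{d-1}}{N}\,(\Xi,-r).
\ee
Since $\pd_\la\rho=1+O(\la)$, it also follows that every metric is transition-free down to some $z_0>0$.

\section{The Method}\label{method}

Suppose that the caps foliate the whole bulk smoothly. The primitive of \eqref{form} then has gradient of length $W$ everywhere, so it equals $\Phi$ and the caps are rays. Equation \eqref{grad} gives $P=\cos\theta$ on the cut-off surface, which is the initial condition in \eqref{flow}. Regarding $\Xi$ as a function of $(v,u)$, we can write \eqref{ode} as
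\be\label{flowu}
\Xi_u-\Xi\,\Xi_v=1+\Big(1+\frac{\Xi^2}{2v}\Big)(\ka\Xi-d).
\ee
This is a derivative of the known Hamilton--Jacobi equation for the entropy \cite{Bilson2,JPV,DGT}, and it still contains the unknown metric through $\ka$. However, regularity of the tip \eqref{tip} says that $\ka=d/\Xi_0$ and $du=\Xi_0\,dz/z$. Substituting these, and renaming $r$ as $l$, gives \eqref{flow} and \eqref{readoff}. Closing an evolution equation through a limiting value of its solution is the idea of layer stripping \cite{SCII} and of Simon's approach to inverse spectral theory \cite{Simon}.

It remains to show that \eqref{flow} has no other solution. Any positive smooth solution defines a metric by \eqref{readoff}, and satisfies \eqref{flowu} for that metric. It therefore comes with a function $\Phi$ which obeys \eqref{grad} and vanishes on the axis. So we must compare two such functions.

\subsection{Comparing Two Metrics}

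The two metrics have different minimal surfaces. We avoid choosing between them by subtracting the eikonal equations $|\nabla\Phi_i|^2=w_i^2r^{2d-2}$, a device familiar from travel time tomography \cite{Romanov}. With $D=\Phi_1-\Phi_2$,
\[
(\nabla\Phi_1+\nabla\Phi_2)\cdot\nabla D=r^{2d-2}(w_1^2-w_2^2).
\]
Put $c_i=w_i/N_i$. By \eqref{grad} this becomes
\be
D_u-\bar\Xi D_v=-r^{d-2}\bar N\,(w_1-w_2),\qquad
\bar\Xi=\frac{c_1\Xi_1+c_2\Xi_2}{c_1+c_2},\qquad \bar N=\frac{w_1+w_2}{c_1+c_2}.
\ee
Define the \emph{mean curve} with tip $\la$ by $dv/du=-\bar\Xi$ and $v(\la)=0$. Since $D=0$ on the axis, integration along this curve gives the exact identity
\be\label{identity}
D\big|_{u=u_0}=\int_{u_0}^{\la}r^{d-2}\bar N\,(w_1-w_2)\,du .
\ee
For two given metrics, this is a linear equation for $w_1-w_2$. Because $r^2$ is $\la-u$ times a smooth positive function, it is of generalised Abel type. We do not know its kernel, but we need only its positivity and regularity. The following lemma is the classical reduction to an equation of the second kind, with hypotheses weak enough for the corner.

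\begin{Lem}\label{volterra}
Let $n=\lceil d/2\rceil$. Suppose that $K(\la,u)\geq c>0$ on $0<u\leq\la\leq\la_1$, and that $\pd_\la^jK$ is continuous with $|\pd_\la^jK|\leq C\la^{-j}$ for $0\leq j\leq n$. Let $u^d\delta(u)$ be smooth on $[0,\la_1]$. If
\be
G(\la)=\lim_{\e\to0}\int_\e^\la(\la-u)^{d/2-1}K(\la,u)\,\delta(u)\,du
\ee
is zero for all $\la\leq\la_1$, then $\delta=0$.
\end{Lem}

\begin{proof}
If $u^d\delta$ had a non-zero Taylor coefficient at $0$, then $\delta$ would have a fixed sign near $0$, and $G$ could not vanish. So $\delta$ vanishes to all orders.

For even $d$ put $G_1=G$ and $K_1=K$. For odd $d$ put
\begin{align*}
G_1(\la)&=\int_0^\la\frac{G(\mu)\,d\mu}{\sqrt{\la-\mu}},\\
K_1(\la,u)&=\int_0^1\frac{\xi^{d/2-1}}{\sqrt{1-\xi}}\,K\big(u+\xi(\la-u),u\big)\,d\xi .
\end{align*}
In both cases $G_1=\int_0^\la(\la-u)^{n-1}K_1\delta\,du$. Since $u+\xi(\la-u)\geq\xi\la$, the kernel $K_1$ obeys the same kind of bounds as $K$. Differentiating $n$ times,
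\be\label{second}
(n-1)!\,K_1(\la,\la)\,\delta(\la)+\int_0^\la M\delta\,du=G_1^{(n)}(\la),\qquad M=\pd_\la^n\big[(\la-u)^{n-1}K_1\big].
\ee
Here $M=O(1/\la)$ and the right side is zero. So $I(\la)=\int_0^\la|\delta|\,du$ satisfies $\la I'\leq C_1I$ for some constant $C_1$. Then $\la^{-C_1}I$ is non-increasing, and it tends to zero as $\la\to0$. Hence $I=0$.
\end{proof}

\subsection{Stability and Uniqueness}

Take two positive smooth solutions of the equation in \eqref{flow}, and for the moment measure $u$ from the cut-off. Work on a rectangle $0\leq u\leq U$, $0\leq v\leq v_1$ with $U\max\Xi_i\leq v_1$. The mean curves with $\la\leq U$ stay inside it.

Then \eqref{identity} with $u_0=0$ has the form of Lemma \ref{volterra}, with $\delta=w_1-w_2$ and with $K$ smooth and positive on the closed triangle. So $M$ in \eqref{second} is bounded. The left side of \eqref{identity} is $G(\la)=(\A_1-\A_2)(l,a)$, where $l^2$ is $\la$ times a smooth positive function. Put
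\[
\eta=\sum_{j=0}^{n}\ \sup_{l^2\leq2v_1}\Big|(l\pd_l)^j\,\frac{\A_1(l,a)-\A_2(l,a)}{l^d}\Big| .
\]
The first $n$ derivatives $\la\pd_\la$ of $\la^{-d/2}G$ are $O(\eta)$. Substituting $\mu=\xi\la$ shows that the same holds for $\la^{-n}G_1$. Thus $G_1^{(n)}=O(\eta)$, and Gronwall's inequality applied to \eqref{second} gives
\be\label{stab}
\sup_{0\leq u\leq U}|w_1-w_2|\leq C\eta .
\ee
The constant depends only on $d$, $a$, the rectangle, a positive lower bound for the $\Xi_i$, and bounds on finitely many of their derivatives.

Now suppose the initial values agree. Then \eqref{stab} gives $f_1=f_2$ in a layer below the cut-off. In this layer both solutions are carried from the same initial values by the same system \eqref{ode}. Every point off the axis is joined to the cut-off by a solution of that system, so $\Xi_1=\Xi_2$ throughout the layer. The argument can be restarted at any depth down to which the solutions agree. This proves Theorem \ref{flowthm}.

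\section{Checking the Inversion}\label{check}

In pure AdS the cap through $(l,a)$ is the hemisphere of radius $\sqrt{l^2+a^2}$. Hence $P=a/\sqrt{l^2+a^2}$ and $\Xi(l,a)=a$. The solution of \eqref{flow} is $\Xi=z$, and \eqref{readoff} returns $f=1$ at any value of the cut-off.

Next consider the planar black hole, $h^2=f^{-2}=1-(z/z_+)^{d+1}$. Substitution shows that
\be
\Xi=z+\frac{1}{2z_+^{d+1}}\Big(z^{d+2}+\frac{d+1}{d+2}\,z^dl^2\Big)
\ee
solves the equation in \eqref{flow} to first order in $z_+^{-(d+1)}$. On the axis it gives $f=1+\frac12(z/z_+)^{d+1}$, as required. As $z\to0$ it corresponds to an excess area
\be\label{dA}
\delta\A=\frac{l^{d+1}}{2(d+2)z_+^{d+1}}
\ee
over the vacuum, which is the known first order result \cite{BCHM}.

Finally, we linearise \eqref{identity} about pure AdS, where $\bar N=l$ and $r^2=l^2-u^2$. For $\delta f=O(z^d)$ this gives
\be
\delta\A(l)=l\int_0^l(l^2-u^2)^{d/2-1}\delta w\,du,\qquad \delta w=\frac{d}{u^{d+1}}\int_0^u\delta f\,dz .
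\ee
When $d=2$ we obtain $2\,\delta f=z^2\delta\A''+z\,\delta\A'-\delta\A$. Up to normalisation, this is the linear inversion formula of \cite{JLST}.

\section{Removing the Cut-off}\label{cutoff}

Theorem \ref{flowthm} uses disks of all sizes, including those smaller than the cut-off. We now prove Theorem \ref{main}(a), which uses only the data that survive as $a\to0$. From here on $u$ is again measured from the boundary, and $\la_0$ is the conformal depth of $z_0$ in $g_1$.

\subsection{The Boundary Expansion}

We first show that $f_1-f_2$ vanishes to all orders at $z=0$. This step treats the two metrics symmetrically. So if the claim fails, we may assume $f_1>f_2$ on some interval $(0,z_1]$.

Fix $l$ so small that, for all small $a$, the $g_1$-ray from $r=l$, $z=a$ is a small cap lying in $z\leq z_1$. Use its profile $r(z)$ as a competitor for $g_2$. Then
\[
\A_1(l,a)-\A_2(l,a)\geq\int\frac{r^{d-1}}{z^d}\Big(\sqrt{f_1^2+r_z^2}-\sqrt{f_2^2+r_z^2}\Big)dz .
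\]
The integrand is positive. By Lemma \ref{small} it is bounded below on $l/4\leq z\leq l/2$, independently of $a$. This contradicts the hypothesis.

It follows that $w_1-w_2$ vanishes to all orders, and so does the difference between the two values of $u(a)$. Since $|\Phi_u|\leq W$, the hypothesis becomes
\be\label{bc}
D(r,u)\to0\quad\text{as }u\to0,\quad\text{locally uniformly for }0<r<l_0 .
\ee

\subsection{The First Layer}

We apply \eqref{identity} near the corner. By Lemma \ref{small}, the functions $X_i$, $N_i/\rho$ and $u^dw_i$ of $(u,\rho)$ lie in $1+\rho\B$. Hence so do $\bar X=\bar\Xi/u$ and $\bar N/\rho$. On the mean curve with tip $\la$, the ratio $\hat\rho=\rho/\la$ satisfies
\[
\hat\rho\,\hat\rho_y=y\big[1-\bar X(\la y,\la\hat\rho)\big],\qquad \hat\rho(1)=1 .
\]
The right side is $O(\la)$, together with all its derivatives in $\hat\rho$, $\log y$ and $\log\la$. Differentiating the equation and using Gronwall's inequality gives $\hat\rho\in1+\la\B$.

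So along the mean curves $\bar X$ and $\bar N/\la$ lie in $1+\la\B$, and $r^2\in(\la^2-u^2)(1+\la\B)$. Thus
\[
r^{d-2}\bar N=\la^{d/2}(\la-u)^{d/2-1}K,\qquad K\in(1+y)^{d/2-1}(1+\la\B).
\]
As $u_0\to0$, the left side of \eqref{identity} tends to zero by \eqref{bc}. Lemma \ref{volterra} now shows that $w_1=w_2$ for small $u$.

\subsection{Deeper Layers}

Suppose that $w_1=w_2$ on $(0,u_0]$, with $0<u_0<\la_0$. Let $\Omega$ be the part of the layer $u\leq u_0$ swept out by the $g_1$-caps with $\la<\la_0$. We claim that
\be\label{strip}
D=0\quad\text{on }\Omega .
\ee

Within the layer the two metrics \eqref{twod} coincide. Along a $g_1$-ray, $\Phi_1$ decreases at unit rate and $\Phi_2$ decreases at most at that rate. So $D$ is non-increasing along $g_1$-rays, and likewise non-decreasing along $g_2$-rays. The caps which make up $\Omega$ are $g_1$-rays, so \eqref{bc} gives $D\leq0$ on $\Omega$.

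Fix $\la<\la_0$, and let $\gamma$ be a $g_2$-ray issuing from $(l(\la),0)$, as provided by Lemma \ref{rays}(c). Then $D\geq0$ on $\gamma$ within the layer. Near the boundary $\gamma$ lies inside a $g_1$-cap of slightly larger radius, and hence in $\Omega$. So $D=0$ on this initial part of $\gamma$, and $\Phi_1$ decreases along it at unit rate.

Take a point $Q$ on this initial part. Follow the $g_1$-cap through $Q$ down to $Q$, and then continue along $\gamma$. On this path $\Phi_1$ decreases at unit rate, so it has no corner. By uniqueness of geodesics, $\gamma$ coincides with that cap throughout the layer. The cap has radius $l(\la)$, and $l$ is strictly increasing, so its tip is $\la$. On this cap we now have both $D\leq0$ and $D\geq0$. Since $\la$ was arbitrary, \eqref{strip} follows.

In particular $D(r,u_0)=0$ for small $r$. Near the point $(0,u_0)$, formula \eqref{grad} holds for both metrics. So for $\la$ slightly larger than $u_0$, the identity \eqref{identity} holds with zero on the left. Its kernel is $(\la-u)^{d/2-1}$ times a smooth positive function. Lemma \ref{volterra}, with the origin moved to $u_0$, gives $w_1=w_2$ slightly beyond $u_0$.

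The supremum of such $u_0$ is therefore $\la_0$, which proves Theorem \ref{main}(a). By \eqref{strip}, the caps with $\la<\la_0$ are area minimising for $g_2$ as well.

\section{Extracting the Timelike Component}\label{lapse}

Static surfaces are insensitive to $h$. It was suggested in \cite{Bilson2} that covariant entropies might recover it, and boosted disks have been used in this way for linear perturbations of pure AdS \cite{BT,FGHMV}. We anchor the surface on the boosted sphere
\[
z=a,\qquad t=l\,n_1\sinh\beta,\qquad x_1=l\,n_1\cosh\beta,\qquad x_i=l\,n_i\quad(i\geq2),
\]
where $(n_1,\dots,n_d)$ runs over the unit sphere.

At $\beta=0$ the surface is a proper part of an area minimising cap, so it is strictly stable under spatial variations. Timelike variations decouple by time reflection. They obey the coercive equation $\nabla\cdot(h^2w\nabla t)=0$, with derivatives taken in the Euclidean metric of the cap. By the implicit function theorem, a unique family of extremal surfaces continues the cap to small $\beta$. The area $\A$ in Theorem \ref{main}(b) is the area of this family.

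To first order in $\beta$ the surface moves only in time, with $t=\beta\,T(\tau)n_1$. The spatial displacement is of order $\beta^2$. Since the cap is minimal, it contributes only through the shift $\frac12\beta^2l\,n_1^2$ of the boundary radius. The average of $n_1^2$ is $1/d$, so
\be\label{boost}
\pd_\beta^2\A\big|_{\beta=0}=\frac{l\,\pd_l\A-E}{d},\qquad
E=\int h^2W\Big(\dot T^2+(d-1)\frac{T^2}{r^2}\Big)d\tau .
\ee
Here $T$ is the solution of
\be\label{Teq}
\frac{d}{d\tau}\big(h^2W\dot T\big)=(d-1)\,h^2W\frac{T}{r^2}
\ee
which vanishes at the tip and equals $l$ at the cut-off.

Write the regular solution of \eqref{Teq} as $r\Theta$, normalised by $\Theta=1$ at the tip. Then $T=r\Theta/\Theta|_{z=a}$. By \eqref{Teq}, $r\Theta$ is positive and increasing. Since $W$ is also increasing, integrating \eqref{Teq} bounds the derivative of $r\Theta$ by $C(1+r\Theta)$. Hence $\Theta$ is bounded on each cap.

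By part (a), the two metrics share their caps and the term $l\,\pd_l\A$. So $E_1-E_2\to0$ as $a\to0$ along each fixed cap. Since $T_1=T_2$ at the cut-off, integration by parts gives
\[
E_1-E_2=\int(h_1^2-h_2^2)\,W\Big(\dot T_1\dot T_2+(d-1)\frac{T_1T_2}{r^2}\Big)d\tau .
\]
We multiply by the bounded factor $\Theta_1\Theta_2|_{z=a}$, use $|d\tau|=N\,du/r$, and let $a\to0$. For every $\la<\la_0$ we obtain
\be\label{hid}
\lim_{\e\to0}\int_\e^\la r^{d-2}N\big[Y_1Y_2+(d-1)\Theta_1\Theta_2\big]\,w\,(h_1^2-h_2^2)\,du=0,
\ee
where
\[
Y_i=\frac{d(r\Theta_i)}{d\tau}=\frac{\Xi\,\Theta_i-r^2\pd_u\Theta_i}{N}>0 .
\]

It remains to check that the kernel satisfies the hypotheses of Lemma \ref{volterra}. Combining \eqref{Teq} with the second equation of \eqref{mom} gives
\[
\Theta_u=-\frac{N}{h^2wr^{d+2}}\int_u^\la\frac{wr^d\,\Xi}{N}\,(h^2)_u\,\Theta\,du' .
\]
For small $\la$, Lemma \ref{small} turns this into
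\[
\Theta_y=\la\,b_1\,\mathcal T(b_2\Theta),\qquad
\mathcal TF(y)=\frac{y^d}{(1-y)^{d/2+1}}\int_y^1 s^{1-d}(1-s)^{d/2}F(s)\,ds ,
\]
with $b_1,b_2\in\B$ and $\Theta=1$ at $y=1$.

Consider the norm which controls $n$ derivatives in $\log y$ and $\log\la$. The operator $\mathcal T$ is bounded in this norm. Near $y=1$ this follows by substituting $s=y+\xi(1-y)$. Near $y=0$ it follows by direct differentiation, using $y^d\int_y^1s^{1-d}ds\leq y$. A Neumann series then shows that $\Theta-1$ and $\Theta_y$ have norm $O(\la_1)$.

So the kernel in \eqref{hid} is $\la^{d/2}(\la-u)^{d/2-1}K$, with $K$ as in Lemma \ref{volterra}. Taking $\delta=w(h_1^2-h_2^2)$, we find $h_1=h_2$ near the boundary.

If $h_1=h_2$ on $(0,u_0]$ with $u_0<\la_0$, the integral in \eqref{hid} starts at $u_0$. By elliptic regularity $x_1\Theta$ is smooth on the cap, so $\Theta$ is smooth in $(v,\la)$ near the tip. For $\la$ near $u_0$ the kernel is therefore $(\la-u)^{d/2-1}$ times a smooth positive function. Lemma \ref{volterra} extends the equality beyond $u_0$. This completes the proof of Theorem \ref{main}.

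We can check \eqref{boost} in two cases. If $h=1$, then $T=r$ and $E=l\,\pd_l\A$, as Lorentz invariance requires. For the planar black hole, to first order,
\[
\pd_\beta^2\A\big|_{\beta=0}=\frac{l}{d\,z_+^{d+1}}\int_0^l u\,(l^2-u^2)^{d/2-1}\Big(d-1+\frac{u^2}{l^2}\Big)du=\frac{2(d+1)}{d}\,\delta\A ,
\]
with $\delta\A$ as in \eqref{dA}. This agrees with the first law of entanglement \cite{BCHM}, because a boost multiplies the energy density by $\cosh^2\beta+d^{-1}\sinh^2\beta$.

\section{Probing the Whole Bulk}\label{deep}

We now prove Theorem \ref{depth}. Define
\be
\sigma=\frac{\ka_u}{\ka^2}=-\frac1d\Big(1+\frac{zf'}{f}\Big).
\ee
Condition (i) is $\sigma\leq0$, and the inequalities in (ii) are $-1/d\leq\sigma\leq1/7$. The integral condition is $\int^{u_+}du/\ka=\infty$.

\subsection{Absence of Transitions}

We first show that the caps cover the bulk. By \eqref{ode}, the quantity $p=\ka\Xi$ equals $d$ at the tip and satisfies
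\be\label{peq}
\frac{dp}{du}=\ka\Big[\sigma p+1+\frac{p-d}{\sin^2\theta}\Big].
\ee
Recall that $u$ decreases away from the tip. In both cases the bracket is negative when $0<p\leq\frac78(d-1)$, so $p\geq\frac78(d-1)$ on the whole cap. Hence $v(u,\la)=\int_u^\la p\,du'/\ka\to\infty$ as $\la\to u_+$. Every point therefore lies on a cap.

When $p>d$, the bracket is at least $(1+\sigma)p-(d-1)$. In case (ii) this is positive, so $p\leq d$. In case (i) it shows that $p$ is bounded on each cap, since $\sigma\to-1/d$ at the boundary.

Next we show that neighbouring caps do not meet. Their normal separation $J=\sin\theta\,\pd_\la r|_u$ equals one at the tip. Linearising \eqref{geo} gives the Jacobi equation
\be
LJ\equiv\frac1W\frac{d}{d\tau}(W\dot J)+VJ=0 ,
\ee
where, with $m=1-(d-1)/p$,
\be
V=\dot\theta^2+(d-1)\frac{\sin^2\theta}{r^2}+\ka_u\cos^2\theta
=\ka^2\cos^2\theta\Big[m^2+\frac{(1-m)^2}{d-1}+\sigma\Big].
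\ee
Since $\ka\cos\theta=p/N$, the potential $V$ is bounded on each cap.

As is usual in stability problems \cite{FCS}, we look for a positive function $\psi$ with $L\psi\leq0$. In case (i) we take $\psi=\cos\theta$, for which \eqref{geo} gives $L\psi=\ka_u\psi\leq0$. In case (ii) we take $\psi=w^{-6/7}$, for which \eqref{mom} gives
\be
\frac{L\psi}{\ka^2\psi}=\cos^2\theta\Big[m^2+\frac{(1-m)^2}{d-1}+\sigma-\frac67\Big]+\frac67\sin^2\theta\Big[\sigma-\frac17\Big].
\ee
The bounds on $p$ say that $-1/7\leq m\leq1/d$. On this interval the quadratic in $m$ is decreasing, so for $d\geq3$ it is at most $33/49$. The first bracket is thus at most $-2/49$, and the second is non-positive. Again $L\psi\leq0$.

The Wronskian $W(\psi\dot J-J\dot\psi)$ vanishes at the tip, and its derivative $-WJL\psi$ is non-negative as long as $J>0$. So $J/\psi$ is non-decreasing, and $J$ never vanishes. The caps therefore foliate the bulk smoothly. As noted in \S\ref{method}, they are then area minimising.

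It remains to show that they stay apart at the boundary. The product $W\psi$ increases with $\tau$. In case (i) this is \eqref{mom}, and in case (ii) $W\psi=w^{1/7}r^{d-1}$. Hence $WJ$ increases too, and
\[
|\dot J|=\frac1W\Big|\int_0^\tau WVJ\,d\tau'\Big|\leq J\int_0^\tau|V|\,d\tau' .
\]
Each cap has finite Euclidean length, so $J$ has a positive lower bound on it. Now integrate $\pd_\la r\geq J$ over an interval of $\la$ and let $u\to0$. By Fatou's lemma, $l(\la)$ is strictly increasing. This proves the first part of Theorem \ref{depth}.

Condition (i) holds whenever $f$ is non-decreasing. It covers pure AdS and the planar black holes
\[
f^{-2}=1-(1+q^2)(z/z_+)^{d+1}+q^2(z/z_+)^{2d},\qquad 0\leq q^2\leq\frac{d+1}{d-1},
\]
from the neutral to the extremal one. For these $\int zf^2dz$ diverges at the horizon, so disks determine the entire exterior.

\subsection{A Confining Example}

Let $d\geq3$, $h=1$ and $z=ue^{u^2}$. This warp factor has the infrared behaviour used for linear confinement in holographic QCD \cite{GKN}. We have
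\[
\ka=d\Big(\frac1u+2u\Big),\qquad \sigma=\frac{2u^2-1}{d\,(1+2u^2)^2}\in\Big(-\frac1d,\frac1{8d}\Big].
\]
So $\int du/\ka$ diverges, and (ii) holds with strict inequalities for $u>0$.

Choose $u_c\geq2$ so large that
\be\label{uc}
\frac{\pi\,w(1)}{d\,u_c}<\int_1^2w\,du .
\ee
Consider $\tilde w=w+\chi$, where $\chi$ is smooth, has integral zero, and is supported in a fixed compact interval in $(u_c,\infty)$. If $\chi$ is small in $C^2$, then $\tilde w$ still satisfies the hypotheses of case (ii), and $\tilde\ka\geq d\cdot u$. By Theorem \ref{main}, different choices of $\chi$ give different disk entropies.

For a belt the reduction of \S\ref{surf} applies with $W=\tilde w$, and $\tilde w\cos\theta$ is conserved along rays. So the least area per unit transverse volume is attained in one of two ways. The first is a pair of vertical sheets, of area $2\int_{u(a)}^\infty\tilde w\,du$. The second is a U-shaped surface with some tip $\la$, whose width satisfies
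\[
l\leq2\int_0^\la\frac{du}{\sqrt{\tilde w(u)^2/\tilde w(\la)^2-1}}\leq2\int_0^\infty\frac{ds}{\sqrt{e^{d\la s}-1}}=\frac{2\pi}{d\,\la}.
\]

Take any cut-off with $u(a)\leq1$. A U-shaped surface with $\la\geq u_c$ has area at least $2\int_{u(a)}^2w\,du$. The rectangular competitor of depth $1$ has area $2\int_{u(a)}^1w\,du+l\,w(1)$, which is smaller by \eqref{uc}. So every minimising U-shaped surface lies in $u<u_c$, where $\tilde w=w$. The area of the vertical sheets is also independent of $\chi$, because $\int\chi\,du=0$.

Thus all these metrics have the same belt entropy at every width. This completes the proof of Theorem \ref{depth}.

\section{Discussion}

We have shown that the lack of a conserved momentum does not prevent the extraction of the metric from a disk. Regularity at the tip closes the Hamilton--Jacobi equation into the flow \eqref{flow}, from which $f$ is read off on the axis. Integrating along the mean curves of two metrics reduces the nonlinear uniqueness question to a linear equation of Abel type. An equation of the same type recovers $h$ from the second order response to a boost. This settles both parts of the disk problem for the metrics \eqref{metric} down to the first transition. Section \ref{deep} confirms, for a class of confining spacetimes, the expectation of \cite{JLST} that disks reach further than belts.

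The results have limitations. The flow is an initial value problem rather than a quadrature, and we have constructed it and proved stability only at finite cut-off. Without the cut-off we have proved uniqueness. We have not characterised the functions which can occur as disk entropies. Theorem \ref{main} also assumes smoothness up to the boundary, which excludes non-integer powers of $z$, although the argument of \S\ref{method} uses no boundary asymptotics.

What happens after a transition? Sharp domain walls are known to produce jumps of the disk surface \cite{LM}. A jump skips a range of tip depths, and our argument stops there. We do not know how much of the deeper geometry is then determined. It would also be natural to apply the method to polar caps in spherically symmetric spacetimes, where no belt is available, since the identity \eqref{identity} makes no use of translation invariance.

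\end{document}
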